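\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\vev}[1]{\langle\, #1 \,\rangle}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Oh}{{\widehat{\mathcal{O}}}}
\newcommand{\Dh}{{\widehat{\Delta}}}
\newcommand{\bh}{\widehat{b}}
\newcommand{\ah}{\widehat{a}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Jm}{\mathcal{J}}
\newcommand{\psb}{\bar{\psi}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Solving the thermal bootstrap of line defects\\[.3em] with endpoints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We solve the thermal bootstrap problem for conformal line defects that can end, taking zero-temperature data and bulk thermal data as input. The one-point functions on a line wrapping the thermal circle have so far been constrained by homogeneous KMS sum rules, in which the bulk thermal data do not appear. We consider instead an open line that covers part of the circle. Its two operator product expansions give sum rules with bulk one-point functions on one side and defect one-point functions on the other. We show that these imply the usual KMS condition and have a unique solution, which we write explicitly. The Polyakov loop, with or without the insertion of any defect operator, is a finite linear combination of the bulk thermal one-point functions with $\Delta\le\Lambda$, up to an error $O(e^{-c\sqrt{\Lambda}})$. The weights are fixed at zero temperature. We also obtain the smoothed asymptotics of heavy operators to all orders, without assuming positivity of the thermal coefficients. The sum rules are checked for magnetic lines, in two dimensions, and for an interacting spin impurity.
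\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A static impurity at a quantum critical point is described by a line defect in a Conformal Field Theory (CFT) \cite{Billo,VBS}. At inverse temperature $\beta$ the line wraps the circle of $S^1_\beta\times\mathbb{R}^{d-1}$, as the Polyakov loop does in a gauge theory \cite{Polyakov}. Its expectation value gives the impurity entropy, and the operators that live on it acquire one-point functions. In two dimensions these quantities follow from a conformal map \cite{AffleckLudwig}. In higher dimensions there is no such map, and computing them is a dynamical problem.

Without a defect, the thermal one-point coefficients $b_\Op$ are constrained by the Operator Product Expansion (OPE) and the Kubo--Martin--Schwinger (KMS) condition \cite{ElShowk,Iliesiu,MMP,Analytic}. Barrat, Fiol, Marchetto, Miscioscia and Pomoni \cite{BFMMP} brought this approach to line defects. They took the zero-temperature data and the $b_\Op$ as input, identified the defect one-point coefficients $\bh_\Oh$ as the unknowns, and derived KMS sum rules for them. The framework has since been extended to defects of other dimensions and orientations \cite{LNN1,ArticoChalabi}. Barrat and Giombi \cite{BarratGiombi} developed a dispersive version, which relates heavy defect data to light ones. These equations are homogeneous and do not contain the $b_\Op$. They therefore cannot fix the expectation value of the line, and they do not select a bulk thermal state. The values of the light $\bh_\Oh$ have come from model-specific methods, such as the $\veps$-expansion \cite{BarratGiombi,LNN2}, large $N$ \cite{BarratGiombi} and holography \cite{GLS}.

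In this work we solve the problem posed in \cite{BFMMP} for every line that can end. This class includes the magnetic line of the $\mathrm{O}(N)$ model and spin impurities. We add the OPE coefficients of the endpoints to the zero-temperature input and, under the standard assumptions listed in Section \ref{sec:setup}, obtain the following results:
\begin{enumerate}
\item \emph{Sum rules}: the absolutely convergent equations \eqref{eq:sumrules} relate the defect thermal data directly to the $b_\Op$;
\item \emph{Completeness}: these equations imply the KMS condition used in \cite{BFMMP,BarratGiombi}, are strictly stronger than it, and have a unique solution;
\item \emph{Solution}: the inversion formula \eqref{eq:main} gives this solution from finitely many bulk operators, with an error that decays faster than any power of the cutoff;
\item \emph{Heavy operators}: the smoothed density of thermal OPE coefficients has the expansion \eqref{eq:heavy}, without the positivity hypothesis needed in \cite{MMP,BFMMP}.
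\end{enumerate}
In principle the zero-temperature data already fix all thermal observables, through the infinite-volume limit of a trace over states on the sphere \cite{ElShowk,BFMMP}. That route requires matrix elements in all heavy states. The formula \eqref{eq:main} uses the OPE of one fixed pair of endpoints, and comes with a rate of convergence.

Several ingredients are borrowed. Endpoint operators, and the way in which the $g$-function enters their OPE, were studied at zero temperature in \cite{Zhou,Lanzetta,Furuta}. The physical content of our starting equation is detailed balance between adding and removing an impurity, which is known to involve the impurity free energy \cite{HeylKehrein,LSPL}. The expansion of a small defect in local operators was used in \cite{Berenstein}, and is discussed for spatial loops at finite temperature in \cite{HotLines}. To our knowledge, the resulting bootstrap equation and its solution are new.

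The material is organized in the following way:
\begin{itemize}
\item[$\star$] in Section \ref{sec:setup}, we introduce endpoints and state our assumptions;
\item[$\star$] in Section \ref{sec:solve}, we derive the sum rules, solve them, recover the KMS condition and discuss heavy operators;
\item[$\star$] in Section \ref{sec:thermo}, we specialize the solution to the impurity entropy and comment on lines that cannot end;
\item[$\star$] in Section \ref{sec:apps}, we test the sum rules in free and interacting examples.
\end{itemize}
Section \ref{sec:concl} lists open problems. Appendices \ref{app:est} and \ref{app:heavy} contain the estimates used in Section \ref{sec:solve}, and Appendix \ref{app:twoloop} contains a two-loop check.

\section{Open lines at finite temperature}
\label{sec:setup}

We first describe the zero-temperature data of a line that can end, and then the thermal data. We set $\beta=1$ and take all operators to be bosonic. The line $\Pm$ lies on the time axis $\vec x=0$, and every ball below is centred on this axis.

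\subsection{Endpoints at zero temperature}

Radial quantization gives three spaces of states, according to whether the line pierces the sphere zero times, once or twice. They correspond to bulk operators, endpoints and defect operators. We write $\psi_j(t)$ for an endpoint of dimension $\Delta_j$ at which the line starts, and $\psb_j(t)$ for its conjugate, at which the line stops. The label $j$ runs over an orthonormal basis, including descendants and all transverse spins. The symbols $\Op$ and $\Oh$ run over orthonormal bases of components of bulk primaries and of $\mathrm{SO}(2,1)$ defect primaries. Our first assumption collects the usual axioms of a unitary defect CFT \cite{Billo,Pappadopulo,Lanzetta}.

\begin{itemize}
\item[\textbf{(A1)}] The three spaces are non-zero Hilbert spaces, with finitely many states below any given dimension. Dimensions are non-negative, and the identity is the only defect operator of dimension zero. A configuration $X$ of separated operators inside a ball defines a normalizable state $|X\rangle$ on its boundary, which is real-analytic in the positions. An OPE performed in a smaller ball that excludes the other insertions converges in the norm of this state.
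\end{itemize}

Two endpoints can bound either a segment of the line or a gap in it. A segment expands in bulk operators and a gap expands in defect operators. With $\delta=\Delta_i+\Delta_j$, we define
\begin{equation}
\langle \Op\,|\,\psb_i(\tau)\psi_j(0)\rangle = C_{ij\Op}\,\tau^{\Delta_\Op-\delta}\,,
\qquad
\langle \Oh\,|\,\psi_j(\sigma)\psb_i(0)\rangle = \Ch_{ij\Oh}\,\sigma^{\Dh_\Oh-\delta}\,.
\label{eq:OPEcoeffs}
\end{equation}
These overlaps do not depend on the centre of the sphere, because a primary bra is annihilated by translations.

Let $g$ be the expectation value of the circular line at zero temperature. For a unit-normalized primary endpoint $\psi$ one has \cite{Zhou,Lanzetta}
\begin{equation}
C_{\psi\psi 1}=1\,,\qquad \Ch_{\psi\psi\widehat 1}=\frac1g\,.
\label{eq:gnorm}
\end{equation}
Indeed, a M\"obius transformation maps a segment to a line with a gap, and correlators on the infinite line are normalized by dividing by $g$. The cosmological constant on the line is fixed throughout by conformal invariance at zero temperature.

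\subsection{Thermal data and convergence}

We fix a translation-invariant thermal state of the bulk, and normalize all correlators by the partition function \emph{without} the line. The thermal data are
\begin{equation}
b_\Op=\vev{\Op}_\beta\,,\qquad
B_\Oh=\vev{\Oh\,\Pm}_\beta\,,\qquad
Z=B_{\widehat 1}=\vev{\Pm}_\beta\,.
\end{equation}
We call $Z$ the Polyakov loop. The coefficients of \cite{BFMMP} are the ratios $\bh_\Oh=B_\Oh/Z$. Descendants have vanishing one-point functions in both cases.

A ball of radius $R<1/2$ embeds in the thermal manifold. Our second assumption is the one that underlies the convergence of the thermal OPE \cite{Iliesiu}.

\begin{itemize}
\item[\textbf{(A2)}] For every $R<1/2$, the exterior of a ball of radius $R$, with or without the wrapped line, defines a normalizable bra. Thermal correlators of operators inside the ball are overlaps with this bra.
\end{itemize}

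The components of the two bras are $b_\Op R^{\Delta_\Op}$ and $B_\Oh R^{\Dh_\Oh}$, so that
\begin{equation}
\sum_\Op |b_\Op|^2R^{2\Delta_\Op}<\infty\,,\qquad
\sum_\Oh |B_\Oh|^2R^{2\Dh_\Oh}<\infty
\qquad\text{for all }R<\tfrac12\,.
\label{eq:admissible}
\end{equation}
We call any set of numbers obeying \eqref{eq:admissible} \emph{admissible}. For admissible data, and for a configuration $X$ that fits in a ball of radius $R<1/2$, we define
\begin{equation}
\vev{X}_b=\sum_\Op b_\Op\,\langle\Op|X\rangle\,,\qquad
\vev{X}_B=\sum_\Oh B_\Oh\,\langle\Oh|X\rangle\,.
\label{eq:functionals}
\end{equation}
The first expression applies when no line leaves the ball, and the second when the line leaves through both poles. By (A1), $\sum_\Op|\langle\Op|X\rangle|^2R^{-2\Delta_\Op}$ is finite, and likewise for $\Oh$. The Cauchy--Schwarz inequality then shows that the sums \eqref{eq:functionals} converge absolutely and are continuous in the norm of $|X\rangle$. They are therefore real-analytic in the positions, and OPEs can be performed inside them. They are also invariant under time translations.

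\section{Solving the bootstrap problem}
\label{sec:solve}

In this Section we derive the sum rules and solve them for the $B_\Oh$. We then show that they contain the usual KMS condition, and use them to study heavy operators.

\subsection{From open lines to sum rules}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.9]
\draw[dotted] (-.9,0)--(3.9,0);
\draw[line width=2pt] (0,0)--(3,0);
\fill (0,0) circle (.1); \fill (3,0) circle (.1);
\draw[dashed] (1.5,0) circle (1.8);
\node at (.35,.45) {\small $\psi_j(0)$};
\node at (2.6,.45) {\small $\psb_i(\tau)$};
\node at (4.9,0) {$=$};
\draw[line width=2pt] (5.9,0)--(7.8,0);
\draw[line width=2pt] (8.8,0)--(10.7,0);
\draw[dotted] (7.8,0)--(8.8,0);
\fill (7.8,0) circle (.1); \fill (8.8,0) circle (.1);
\draw[dashed] (8.3,0) circle (1.5);
\node at (7.6,.45) {\small $\psb_i(\tau)$};
\node at (9,.45) {\small $\psi_j(1)$};
\end{tikzpicture}
\caption{\emph{Two ways of cutting an open line on the thermal circle, with time running horizontally. On the left, the exterior of the sphere contains no defect. On the right, it is the same as for the closed line.}}
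\label{fig:cut}
\end{figure}

Consider a line that covers a fraction $\tau$ of the thermal circle,
\begin{equation}
G_{ij}(\tau)=\vev{\psb_i(\tau)\psi_j(0)}_\beta\,,\qquad 0<\tau<1\,.
\end{equation}
We evaluate this correlator in the two ways shown in Fig.~\ref{fig:cut}. A ball centred at $\tau/2$, with radius between $\tau/2$ and $1/2$, contains the whole segment. Its exterior has no defect. A ball centred at $(1+\tau)/2$, with radius between $(1-\tau)/2$ and $1/2$, contains the whole gap. Its exterior is that of the closed line. By (A2),
\begin{equation}
\vev{\psb_i(\tau)\psi_j(0)}_b=G_{ij}(\tau)=\vev{\psi_j(1)\psb_i(\tau)}_B\,.
\label{eq:abstract}
\end{equation}
Inserting \eqref{eq:OPEcoeffs} gives the \emph{endpoint equation}
\begin{equation}
\boxed{\;
\sum_\Op C_{ij\Op}\,b_\Op\,\tau^{\Delta_\Op-\delta}
=\sum_\Oh \Ch_{ij\Oh}\,B_\Oh\,(1-\tau)^{\Dh_\Oh-\delta}\;}
\label{eq:crossing}
\end{equation}
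in which both sides converge absolutely on the whole interval $0<\tau<1$. They therefore converge uniformly in a complex neighbourhood of $\tau=1/2$, and can be differentiated term by term. This yields the sum rules
\begin{equation}
\sum_\Op \frac{C_{ij\Op}\,b_\Op}{2^{\Delta_\Op}}\binom{\Delta_\Op-\delta}{n}
=(-1)^n\,Z\sum_\Oh \frac{\Ch_{ij\Oh}\,\bh_\Oh}{2^{\Dh_\Oh}}\binom{\Dh_\Oh-\delta}{n}\,,
\qquad n=0,1,2,\ldots
\label{eq:sumrules}
\end{equation}
For the trivial line and two identical scalars, the equations with even $n$ are empty and those with odd $n$ are the sum rules of \cite{MMP}. For a non-trivial line, the left-hand side is input and acts as a source for the unknowns.

\subsection{An inversion formula}
\label{sec:inversion}

Fix the pair $(i,j)$, and let $0=\Dh_0<\Dh_1<\ldots$ be the distinct dimensions of defect primaries. Dimensions that cannot contribute by symmetry may be left out. We define
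\begin{equation}
a_\Op=C_{ij\Op}\,b_\Op\,,\qquad
\ah_k=\sum_{\Oh:\ \Dh_\Oh=\Dh_k}\Ch_{ij\Oh}\,B_\Oh\,.
\label{eq:ak}
\end{equation}
In terms of the length $\sigma=1-\tau$ of the gap, \eqref{eq:crossing} reads
\begin{equation}
\sum_\Op a_\Op\,\sigma^\delta(1-\sigma)^{\Delta_\Op-\delta}=\sum_{l\ge0}\ah_l\,\sigma^{\Dh_l}\,.
\label{eq:f}
\end{equation}
The $\ah_l$ could be read off at $\sigma\to0$, but this is the boundary of convergence of the bulk sum. We work instead at $\sigma=1/2$, where both sums converge exponentially. For a polynomial $p$, the operator $p(\sigma\partial_\sigma)$ multiplies the $l$-th term on the right by $p(\Dh_l)$. To isolate $\ah_k$, we need a polynomial that vanishes on the lower dimensions and is small on the higher ones.

We use the Chebyshev construction familiar from the analysis of the Lanczos method \cite{Saad}. Since our spectrum is unbounded, we let the width of the Chebyshev interval grow with the degree. With $\gamma=\Dh_{k+1}-\Dh_k$, set
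\begin{equation}
p_n(y)=2^{\Dh_k}\,Q(y)\,
\frac{T_n\big(1-(y-\Dh_{k+1})/n\big)}{T_n(1+\gamma/n)}\,,
\qquad
Q(y)=\prod_{l<k}\frac{y-\Dh_l}{\Dh_k-\Dh_l}\,,
\label{eq:pn}
\end{equation}
where $T_n(\cos\theta)=\cos n\theta$. A bulk operator of dimension $\Delta$ then receives the weight
\begin{align}
W_n(\Delta)&=p_n(\sigma\partial_\sigma)\,\sigma^\delta(1-\sigma)^{\Delta-\delta}\Big|_{\sigma=1/2}\notag\\
&=\frac1{2^\Delta}\sum_{m=0}^{n+k}(\nabla^mp_n)(0)\sum_{l=0}^m(-1)^l\binom{\Delta-\delta}{l}\binom{\delta}{m-l}\,,
\label{eq:W}
\end{align}
with $\nabla p(y)=p(y+1)-p(y)$. The second line follows from Newton's interpolation formula and $\binom{\sigma\partial_\sigma}{m}=\sigma^m\partial_\sigma^m/m!$. Acting on \eqref{eq:f}, we obtain the exact relation
\begin{equation}
\sum_\Op a_\Op W_n(\Delta_\Op)=\ah_k+\sum_{l>k}\ah_l\,2^{-\Dh_l}\,p_n(\Dh_l)\,,
\label{eq:exact}
\end{equation}
which is a linear combination of the first $n+k+1$ sum rules.

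To bound the last sum we use two inequalities, proved in Appendix \ref{app:est}:
\begin{equation}
|T_n(1-t/n)|\le e^{t/2}\quad(t\ge0)\,,\qquad
T_n(1+\gamma/n)\ge\tfrac12\,e^{\sqrt{2\gamma n}-\gamma^{3/2}/6}\,.
\label{eq:cheb}
\end{equation}
The first one gives
\begin{equation}
\bigg|\sum_{l>k}\ah_l\,2^{-\Dh_l}p_n(\Dh_l)\bigg|\le\frac{M}{T_n(1+\gamma/n)}\,,\qquad
M=2^{\Dh_k}\sum_{l>k}|\ah_l|\,Q(\Dh_l)\Big(\frac{\sqrt e}{2}\Big)^{\Dh_l}.
\label{eq:M}
\end{equation}
The constant $M$ does not depend on $n$. It is finite because $\sqrt e/2<1$, $Q$ is a polynomial, and the right-hand side of \eqref{eq:f} converges absolutely for every $\sigma<1$. By the second inequality, the remainder is $O(e^{-\sqrt{2\gamma n}})$. Appendix \ref{app:est} also shows that the operators with $\Delta_\Op>10n$ contribute only $O(n^k\,0.94^n)$ to the left-hand side of \eqref{eq:exact}. We arrive at our main result,
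\begin{equation}
\boxed{\;
Z\!\!\sum_{\Oh:\ \Dh_\Oh=\Dh_k}\!\!\Ch_{ij\Oh}\,\bh_\Oh
=\sum_{\Op:\ \Delta_\Op\le10n}\!\!W_n(\Delta_\Op)\,C_{ij\Op}\,b_\Op
+O\big(e^{-\sqrt{2\gamma n}}\big)\;}
\label{eq:main}
\end{equation}
as $n\to\infty$, for every $k$ and every pair of endpoints.

The sum on the right is finite, and its weights depend only on zero-temperature dimensions. In terms of the cutoff $\Lambda=10n$, the error is $O(e^{-\sqrt{\gamma\Lambda/5}})$. We have not optimized the factor $10$. No assumption was made on the signs of the coefficients or on the density of the spectrum. Moreover, $\Dh_{k+1}$ need not be known exactly: the derivation is unchanged if it is replaced in \eqref{eq:pn} and in $\gamma$ by any lower bound that exceeds $\Dh_k$.

\subsection{Degeneracies and uniqueness}
\label{sec:unique}

A single pair of endpoints fixes one linear combination of the $B_\Oh$ at each dimension, and it misses the operators with $\Ch_{ij\Oh}=0$. We now show that nothing is missed when the pair is varied.

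Let $V_k$ be the finite-dimensional space of defect primaries of dimension $\Dh_k$. Suppose that the vectors $(\Ch_{ij\Oh})_{\Oh\in V_k}$ do not span $V_k$. Then some non-zero primary $Y\in V_k$ is orthogonal to all of them,
\begin{equation}
\vev{Y^\dagger(\infty)\,\psi_j(1)\,\psb_i(0)}=0\qquad\text{for all }i,j\,.
\end{equation}
A M\"obius transformation permutes the three points cyclically. Hence $\vev{\psb_i(\infty)Y^\dagger(t)\psi_j(0)}$ vanishes for all primary endpoints, and by differentiation for all descendants. The endpoints form a complete set of states, so $Y^\dagger(t)|\psi\rangle=0$ for a primary endpoint $\psi$. It follows that
\begin{equation}
\langle\psi|\,Y(t')\,Y^\dagger(t)\,|\psi\rangle=0\qquad\text{for all }t'>t>0\,.
\end{equation}
As $t'\to t$, however, the identity dominates the OPE of $Y$ with $Y^\dagger$, and this correlator behaves as $\langle Y|Y\rangle\,(t'-t)^{-2\Dh_k}$. This is a contradiction.

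We can therefore choose $\dim V_k$ pairs $(i,j)$ for which the matrix $\Ch_{ij\Oh}$ is invertible on $V_k$. Applying its inverse to \eqref{eq:main} gives each individual $B_\Oh$, with an error of the same order. The derivation of \eqref{eq:main} used only admissibility and \eqref{eq:crossing}, so it applies to any admissible solution. The physical data are one such solution. We conclude that \emph{for the given bulk thermal data, the endpoint equations have exactly one admissible solution.}

\subsection{Recovering the KMS condition}
\label{sec:KMS}

We now compare with the bootstrap problem of \cite{BFMMP}. Let $b$ and $B$ be any admissible data that obey \eqref{eq:crossing} for all $i,j$. We do not assume that they come from a thermal state.

Let $X_1$ and $X_2$ be two local operators, each either on the line or in the bulk. We place the bulk ones at transverse positions $\lambda\vec x_1$ and $\lambda\vec x_2$, with $\lambda>0$. For a primary endpoint $\psi$ and $0<t_1<t_2<\tau<1$, define
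\begin{equation}
\begin{split}
H_0&=\vev{\psb(\tau)\,X_2(t_2)\,X_1(t_1)\,\psi(0)}_b\,,\\
H_1&=\vev{X_1(t_1+1)\,\psi(1)\,\psb(\tau)\,X_2(t_2)}_B\,,\\
H_2&=\vev{\psi(1)\,\psb(\tau)\,X_2(t_2)\,X_1(t_1)}_B\,.
\end{split}
\end{equation}
These functions are real-analytic on the open set $U$ of parameters $(t_1,t_2,\tau,\lambda)$ for which each configuration fits in a ball of radius less than $1/2$. The configurations extend in time over $\tau$, $1+t_1-t_2$ and $1-t_1$, all of which are less than one. Any compact path of ordered times therefore lies in $U$ for small enough $\lambda$. Since lowering $\lambda$ never leaves $U$, this set is connected.

When $t_1$, $\tau-t_2$ and $\lambda$ are small, we can expand in endpoints,
\begin{equation}
X_1(t_1)\psi(0)=\sum_ju_j\,\psi_j(0)\,,\qquad
\psb(\tau)X_2(t_2)=\sum_iu'_i\,\psb_i(\tau)\,.
\end{equation}
The same coefficients appear in $H_0$ and in $H_1$, and the two sums agree term by term by \eqref{eq:crossing}. When instead $\tau-t_1$ and $\lambda$ are small, we expand $\psb X_2X_1$ in the $\psb_i(\tau)$, and find in the same way that $H_0=H_2$. Each equality holds on an open subset of $U$, and hence on all of it.

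Finally, we fix $t_1$, $t_2$ and a small $\lambda$, multiply $H_1=H_2$ by $g\,(1-\tau)^{2\Delta_\psi}$, and let $\tau\to1$. By \eqref{eq:gnorm} the gap becomes the identity, and we obtain
\begin{equation}
\vev{X_1(t_1+1)\,X_2(t_2)}_B=\vev{X_2(t_2)\,X_1(t_1)}_B\,.
\label{eq:KMS}
\end{equation}
By analyticity in $\lambda$, this holds for all transverse positions for which both sides are defined.

Thus \emph{the endpoint equations imply the KMS condition for every pair of bulk or defect operators.} Two identical bulk scalars at the same transverse position give the starting point of \cite{BFMMP}, and two defect operators give that of \cite{BarratGiombi}. The converse implication fails, as we show in Section \ref{sec:gauss}.

\subsection{Heavy operators}
\label{sec:heavy}

The Tauberian arguments of \cite{MMP,BFMMP} require the heavy thermal coefficients to be positive. This hypothesis can be dropped if the sharp cutoff on the dimension is replaced by a Gaussian window. We define
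\begin{equation}
\rho(E)=\sum_\Op a_\Op\,\frac{e^{-(\Delta_\Op-E)^2/2E}}{\sqrt{2\pi E}}\,,
\label{eq:rho}
\end{equation}
which averages over a range $\sqrt E\ll E$. This average is sensitive only to a complex neighbourhood of $\tau=1$, where \eqref{eq:crossing} describes the singularity completely. In Appendix \ref{app:heavy} we derive the asymptotic expansion
\begin{equation}
\rho(E)\ \overset{E\to\infty}{\sim}\ \sum_{k,m\ge0}\ah_k\,c_{k,m}\,
\frac{E^{\delta-\Dh_k-m-1}}{\Gamma(\delta-\Dh_k-m)}\,,
\qquad c_{k,0}=1\,,\quad c_{k,1}=-\Dh_k-1\,,
\label{eq:heavy}
\end{equation}
with all the $c_{k,m}$ given by \eqref{eq:ckm}. For two identical primary endpoints with $\Delta_\psi>0$, the leading term is $(Z/g)\,E^{2\Delta_\psi-1}/\Gamma(2\Delta_\psi)$. The Polyakov loop thus controls the thermal one-point functions of heavy \emph{bulk} operators.

The derivation uses only the form of \eqref{eq:crossing} and absolute convergence. It therefore also applies to an ordinary KMS equation, in which the same coefficients appear on both sides. In that case it establishes, in the smoothed sense \eqref{eq:rho}, asymptotics of the kind found in \cite{MMP,BFMMP} and refined by dispersive methods in \cite{Analytic,BarratGiombi}.

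\section{Impurity thermodynamics}
\label{sec:thermo}

We now apply the solution to the defect identity, and then discuss the role of the assumption that the line can end.

\subsection{The Polyakov loop and the entropy}

The conformal line has no scale, so $Z$ does not depend on the temperature. The impurity free energy is $-T\log Z$, and the impurity entropy is $S_{\rm imp}=\log Z$. Setting $k=0$ in \eqref{eq:main} and using \eqref{eq:gnorm}, we find
\begin{equation}
e^{S_{\rm imp}}=g\sum_{\Op:\ \Delta_\Op\le10n}W_n(\Delta_\Op)\,C_{\psi\psi\Op}\,b_\Op+O\big(e^{-\sqrt{2\gamma n}}\big)\,.
\label{eq:entropy}
\end{equation}
Here $\psi$ is any primary endpoint, and $\gamma>0$ is any lower bound on $\Dh_1$. If the line has no relevant operators, one may take $\gamma=1$. As an illustration, the first weight is
\begin{equation}
W_1(\Delta)=\frac1{2^\Delta}\left(1+\frac{\Delta-4\Delta_\psi}{1+\gamma}\right).
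\end{equation}
Equation \eqref{eq:entropy} replaces, in any dimension, the two-dimensional relation $S_{\rm imp}=\log g$ \cite{AffleckLudwig}.

\subsection{Lines that cannot end}

Section \ref{sec:solve} used only symmetries that preserve the time axis. It therefore applies equally when $\psi_j$ is a junction between two conformal lines $\Pm'$ and $\Pm$ that both obey (A1) and (A2). The bulk primaries are then replaced by the primaries of $\Pm'$, and $b_\Op$ by $\vev{\Oh'\Pm'}_\beta$. The thermal data of one line thus determine those of every line that can be joined to it.

Some restriction of this kind is unavoidable. A fundamental Wilson line in a gauge theory with centre symmetry cannot end. A centre transformation multiplies all its $B_\Oh$ by a phase and leaves all the $b_\Op$ unchanged. In the deconfined phase, the $b_\Op$ therefore cannot determine $Z$.

\section{Applications}
\label{sec:apps}

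In the following examples the bulk side of \eqref{eq:crossing} can be summed, so the defect data can be read off at $\sigma\to0$. We compare them with direct computations on the closed line. The examples in $d=4-\veps$ are understood order by order in perturbation theory.

\subsection{Magnetic lines}
\label{sec:gauss}

Let $\phi$ be a unit-normalized generalized free field of dimension one, and consider the line $\exp(-h\int\de\tau\,\phi)$, which has $g=1$. We take a Gaussian thermal state with $b_\phi=v$ and connected two-point function on the axis
\begin{equation}
K(\tau)=\frac1{\tau^2}+\sum_{\Delta>1}\kappa_\Delta\,\tau^{\Delta-2}=K(1-\tau)\,.
\end{equation}
The lightest endpoint has $\Delta_\psi=h^2/2$. Wick's theorem sums the bulk channel to
\begin{equation}
G(\tau)=e^{-hv\tau+h^2\Phi(\tau)}\,,\qquad
\Phi(\tau)=-\log\tau+\sum_{\Delta>1}\frac{\kappa_\Delta\,\tau^\Delta}{\Delta(\Delta-1)}\,.
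\end{equation}
Since $\Phi''=K$ is symmetric about $\tau=1/2$, we have $\Phi(1-\sigma)=\Phi(\sigma)+\chi\,(\tfrac12-\sigma)$, with $\chi=2\Phi'(\tfrac12)$. Therefore
\begin{equation}
\sigma^{h^2}G(1-\sigma)=e^{-hv+h^2\chi/2}\,\big[1+h(v-h\chi)\,\sigma+o(\sigma)\big]\,.
\end{equation}
A gap is an insertion of $\exp(+h\int\de\tau\,\widehat\phi)$ on the closed line, so $\Ch_{\psi\psi\widehat\phi}=h$. The endpoint equation gives
\begin{equation}
\log Z=-hv+\tfrac12h^2\chi\,,\qquad \bh_{\widehat\phi}=v-h\chi\,.
\label{eq:gauss}
\end{equation}
Both agree with Wick contractions on the closed line, because $\chi$ is the finite part of $\int_0^1\de\tau\,K(\tau)$.

\paragraph{Free theory.} For the free scalar in $d=4$, $K=\pi^2/\sin^2\pi\tau$ and $\chi=0$. At $v=0$ we find $Z=1$ and $\bh_{\widehat\phi}=0$, consistent with the free profile computed in \cite{BFMMP}. Shifting $\phi$ gives a thermal state for every $v$, with the same zero-temperature data. The defect data of each of these states satisfy all the KMS conditions \eqref{eq:KMS}, which therefore allow any value of $\bh_{\widehat\phi}$. The endpoint equation forces $\bh_{\widehat\phi}=b_\phi$, and so it is strictly stronger.

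\paragraph{The $\mathrm O(N)$ model.} In $d=4-\veps$ the zero-temperature data are free up to $O(\veps)$, with $h^2=(N+8)/4\pi^2$ in our normalization \cite{CKM}. At order $\sqrt\veps$ the bulk state is still Gaussian, with $v=0$. The thermal mass of the zero mode shifts the propagator by a constant \cite{VBS},
\begin{equation}
K(\tau)=\frac{\pi^2}{\sin^2\pi\tau}-\pi m_{\rm th}+O(\veps)\,,\qquad
m_{\rm th}^2=\frac{2\pi^2}{3}\,\frac{N+2}{N+8}\,\veps\,.
\end{equation}
Thus $\chi=-\pi m_{\rm th}$, and for $h>0$ equation \eqref{eq:gauss} gives
\begin{equation}
S_{\rm imp}=-\sqrt{\frac{(N+2)(N+8)\,\veps}{96}}+O(\veps)\,,\qquad
\bh_{\widehat\phi_1}=\pi\sqrt{\frac{(N+2)\,\veps}{6}}+O(\veps)\,.
\end{equation}
The second value equals the constant term of the screened profile $-\pi h\,e^{-m_{\rm th}|\vec x|}/|\vec x|$, as it should. This is only a check: the non-analytic dependence of the defect data on $\veps$, absent from the fixed-order treatment of \cite{BFMMP}, is known from \cite{BarratGiombi,LNN2}.

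\subsection{Two dimensions}

Consider a line that can end in a two-dimensional CFT of central charge $c$. After folding, it preserves a Virasoro algebra of central charge $2c$, whose generator obeys $\vev{\widehat T(\tau)\widehat T(0)}=c/\tau^4$. The lightest endpoint is a primary of this algebra. The exponential map sends the open thermal line to a circular arc in the plane, so $G(\tau)=(\pi/\sin\pi\tau)^{2\Delta_\psi}$ and
\begin{equation}
\sigma^{2\Delta_\psi}G(1-\sigma)=1+\frac{\pi^2\Delta_\psi}{3}\,\sigma^2+\ldots
\end{equation}
The constant term gives $Z=g$, which is the result of \cite{AffleckLudwig}. The Ward identity puts $\widehat T$ in the gap OPE with coefficient $\Delta_\psi/c$ relative to the identity. The second term is then reproduced by $\vev{\widehat T\,\Pm}_\beta/Z=\pi^2c/3$, which is the value given by the Schwarzian derivative.

\subsection{A spin impurity}
\label{sec:spin}

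Our last example is not Gaussian, and has $Z\ne g$. We couple a spin $s$ to three unit-normalized free scalars in $d=4-\veps$,
\begin{equation}
\Pm=\operatorname{Tr}\mathrm P\exp\Big(-\sqrt\alpha\int\de\tau\,S^a\phi^a\Big)\,,\qquad S^aS^a=\Jm=s(s+1)\,.
\end{equation}
The fixed point is at $\alpha=\veps/2+O(\veps^2)$ \cite{Sengupta,CKMR}. The lightest endpoints form a spin-$s$ multiplet, and $G$ is a diagonal matrix element of the open path-ordered exponential. The lightest non-trivial singlet on the line is $\Oh=S^a\phi^a/\sqrt\Jm$, with $\Dh=1+O(\veps)$. Expanding the gap to first order gives $g\,\Ch_{\psi\psi\Oh}=\sqrt{\alpha\Jm}$.

The function $G$ depends on the geometry only through the propagator along the line. We compare the thermal propagator with the zero-temperature propagator on a round circle of unit circumference,
\begin{equation}
K_\beta(t)=\sum_{m\in\mathbb Z}|t+m|^{\veps-2}\,,\qquad
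K_\circ(t)=\Big(\frac{\pi}{\sin\pi t}\Big)^{2-\veps}\,.
\end{equation}
For $K_\circ$, conformal invariance gives exactly $(\pi/\sin\pi\tau)^{2\Delta_\psi}$. The difference $\delta K=K_\beta-K_\circ$ is integrable and of order $\veps$. Inserting it once, we get
\begin{equation}
G(\tau)=\Big(\frac{\pi}{\sin\pi\tau}\Big)^{2\Delta_\psi}
\Big[1+\alpha\Jm\int_0^\tau\de t\,(\tau-t)\,\delta K(t)+O(\veps^3)\Big]\,.
\end{equation}
In dimensional regularization $\int_0^1K_\beta=0$, and therefore
\begin{equation}
\int_0^1\de t\,\delta K(t)=-\pi^{3/2-\veps}\,\frac{\Gamma\big(\frac{\veps-1}2\big)}{\Gamma\big(\frac\veps2\big)}=\pi^2\veps+O(\veps^2)\,.
\end{equation}
Using $\delta K(t)=\delta K(1-t)$, we find at this order
\begin{equation}
\sigma^{2\Delta_\psi}G(1-\sigma)=1+\pi^2\Jm\alpha\,\veps\,\big(\tfrac12-\sigma\big)+O(\sigma^2\log\sigma)\,.
\end{equation}
The endpoint equation then gives
\begin{equation}
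\log\frac Zg=\frac{\pi^2\Jm}{4}\,\veps^2+O(\veps^3)\,,\qquad
\bh_\Oh=-\pi^2\veps\sqrt{\alpha\Jm}+O(\veps^{5/2})\,.
\label{eq:spin}
\end{equation}
On the closed line, $\bh_\Oh$ first arises from a two-loop diagram. We evaluate it in Appendix \ref{app:twoloop} and find $\bh_\Oh=-2\pi^2\alpha\sqrt{\alpha\Jm}$. This agrees with \eqref{eq:spin} precisely when $\alpha=\veps/2$. The endpoint equation thus reproduces a two-loop thermal result from a one-loop integral.

\section{Conclusions and outlook}
\label{sec:concl}

For a line that can end, the thermal defect one-point functions are fixed by the bulk thermal state. An open line on the thermal circle has a bulk channel and a defect channel, both convergent for all lengths. Equating them gives sum rules that imply the KMS condition and have a unique solution. The formula \eqref{eq:main} expresses this solution, including the impurity entropy, in terms of bulk thermal data and zero-temperature OPE coefficients.

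Several questions remain open:
\begin{itemize}
\item[$\star$] We have not evaluated \eqref{eq:main} in a strongly coupled three-dimensional theory. For the Ising magnetic line this requires the coefficients $C_{\psi\psi\Op}$ of sufficiently many bulk operators, which the methods of \cite{Zhou,Lanzetta} could provide. The result could be compared with the Pad\'e estimate of \cite{BarratGiombi}.
\item[$\star$] We have proved a rate of convergence, but the constant in the error depends on thermal data, as in \eqref{eq:M}. An a priori bound on the norms \eqref{eq:admissible} would turn \eqref{eq:main} into two-sided numerical bounds.
\item[$\star$] If a number outside the defect spectrum is added to the list of the $\Dh_k$, the corresponding left-hand side of \eqref{eq:main} vanishes. This gives sum rules for the $b_\Op$ alone. We do not know how much they add to the bulk KMS condition.
\item[$\star$] For lines that cannot end, we have only related different lines to each other. Whether the ratios $\bh_\Oh$ are still determined by the $b_\Op$ is not settled by our argument.
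\end{itemize}

\appendix

\section{Estimates for the inversion formula}
\label{app:est}

\paragraph{Chebyshev bounds.} For $0\le t\le2n$, the argument of $T_n(1-t/n)$ lies in $[-1,1]$, so $|T_n|\le1$. For $t=2nu$ with $u\ge1$,
\begin{equation}
|T_n(1-2u)|=\cosh\big(2n\operatorname{arcsinh}\sqrt{u-1}\big)\le e^{2n\sqrt{u-1}}\le e^{nu}=e^{t/2}\,.
\end{equation}
This proves the first inequality in \eqref{eq:cheb}. For the second, we use $\operatorname{arcsinh}z\ge z-z^3/6$ for $z\ge0$:
\begin{equation}
T_n(1+\gamma/n)=\cosh\Big(2n\operatorname{arcsinh}\sqrt{\tfrac{\gamma}{2n}}\Big)
\ge\frac12\exp\Big(\sqrt{2\gamma n}-\frac{\gamma^{3/2}}{6\sqrt{2n}}\Big)\,.
\end{equation}

\paragraph{Truncating the bulk sum.} Set $\sigma=e^w/2$, so that $\sigma\partial_\sigma=\partial_w$, and let $r=\sqrt e/2<0.825$. On the disc $|w|\le1/2$ we have $|\sigma|\le r$ and $|1-\sigma|\le\frac12+\frac12|e^w-1|\le r$. For $\Delta\ge\delta$, the function $\eta(w)=\sigma^\delta(1-\sigma)^{\Delta-\delta}$ is holomorphic on this disc and bounded by $r^\Delta$. Let $L=n+k$ be the degree of $p_n$. Cauchy's estimate gives
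\begin{equation}
|\eta^{(m)}(0)|\le m!\,2^m\,r^\Delta\le(2L)^m\,r^\Delta\qquad(m\le L)\,.
\end{equation}
All zeros of $p_n$ are real and non-negative, so its coefficients alternate in sign. Hence
\begin{equation}
|W_n(\Delta)|\le|p_n(-2L)|\,r^\Delta\,.
\end{equation}
For $z\ge1$ we have $1\le T_n(z)\le(2z)^n$, and therefore
\begin{equation}
|p_n(-2L)|\le2^{\Dh_k}\,|Q(-2L)|\,\Big(6+\frac{4k+2\Dh_{k+1}}{n}\Big)^n=O(n^k\,6^n)\,.
\end{equation}
Since $r/0.83<1$, the sum $A=\sum_\Op|a_\Op|(r/0.83)^{\Delta_\Op}$ is finite. For $10n\ge\delta$ we conclude that
\begin{equation}
\sum_{\Delta_\Op>10n}|a_\Op W_n(\Delta_\Op)|\le A\,|p_n(-2L)|\,0.83^{10n}=O(n^k\,0.94^n)\,,
\end{equation}
where we used $6\times0.83^{10}<0.94$.

\section{Smoothed asymptotics}
\label{app:heavy}

We follow the classical method of singularity analysis \cite{Flajolet}. The series $F(w)=\sum_\Op a_\Op e^{-\Delta_\Op w}$ is holomorphic for $\operatorname{Re}w>0$, and bounded on each vertical line there.\footnote{The thermal OPE is treated as a Dirichlet series, for a different purpose, in \cite{Komargodski}.} With $\tau=e^{-w}$, equation \eqref{eq:crossing} becomes
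\begin{equation}
F(w)=e^{-\delta w}\sum_k\ah_k\,(1-e^{-w})^{\Dh_k-\delta}\,.
\label{eq:Fw}
\end{equation}
Since $|1-e^{-w}|\le e^{|w|}-1$, the right-hand side continues $F$ to the disc $|w|<\log2$, cut along the negative axis. A Gaussian integral, performed term by term, gives
\begin{equation}
\rho(E)=\int_{\operatorname{Re}w=1/100}\frac{\de w}{2\pi i}\,F(w)\,e^{Eu}\,,\qquad u=w+\frac{w^2}2\,.
\end{equation}

We deform the part of the contour with $|\operatorname{Im}w|\le1/4$ to the left. It becomes two horizontal segments at $\operatorname{Im}w=\pm1/4$, two vertical segments at $\operatorname{Re}w=-1/4$, and a loop around the cut $[-1/4,0]$. The deformation stays inside the disc. Everywhere except on the loop, $F$ is bounded and
\begin{equation}
\operatorname{Re}u=\operatorname{Re}w+\tfrac12(\operatorname{Re}w)^2-\tfrac12(\operatorname{Im}w)^2\le-\tfrac1{50}\,.
\end{equation}
The integrand has Gaussian decay at infinity, so these parts contribute $O(e^{-E/50})$.

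On the loop we change variable to $u$, with $w=\sqrt{1+2u}-1$, and define
\begin{equation}
\frac{e^{-\delta w}\,(1-e^{-w})^{\Dh_k-\delta}}{1+w}=u^{\Dh_k-\delta}\sum_{m\ge0}c_{k,m}\,u^m\,.
\label{eq:ckm}
\end{equation}
Fix $\nu>0$. Only finitely many pairs $(k,m)$ have $\Dh_k-\delta+m<\nu$. By the absolute convergence of \eqref{eq:Fw}, the remaining terms add up to $O(|u|^\nu)$ on both sides of the cut, and contribute $O(E^{-\nu-1})$. By Hankel's formula, each retained power $u^\mu$ contributes $E^{-\mu-1}/\Gamma(-\mu)$, up to an exponentially small error. Since $\nu$ is arbitrary, this proves \eqref{eq:heavy}.

\section{The closed spin line at two loops}
\label{app:twoloop}

We compute $Z$ for the line of Section \ref{sec:spin} in dimensional regularization. The one-loop term is proportional to $\int_0^1K_\beta=0$. At two loops, the uncrossed contractions have colour factor $\Jm^2$ and the crossed one has $\Jm(\Jm-1)$. The terms in $\Jm^2$ combine into half the square of the one-loop term. Hence
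\begin{equation}
\log\frac{Z}{2s+1}=-\alpha^2\Jm\,I+O(\alpha^3)\,,\qquad
I=\frac14\int_0^1\de t\,K_\beta(t)\int_0^t\de t_2\int_t^1\de t_4\,K_\beta(t_4-t_2)\,,
\end{equation}
where we used cyclic symmetry to put one vertex at the origin.

Let $\Phi_\beta(t)=\Phi_\beta(1-t)$ solve $\Phi_\beta''=K_\beta$ with $\Phi_\beta(0)=0$. In terms of Hurwitz zeta functions,
\begin{equation}
\Phi_\beta'(t)=\frac{\zeta(1-\veps,t)-\zeta(1-\veps,1-t)}{\veps-1}\ \overset{\veps\to0}{\longrightarrow}\ -\pi\cot\pi t\,.
\end{equation}
The two inner integrals give $-2\Phi_\beta(t)$, and an integration by parts gives $I=\frac12\int_0^1\de t\,\Phi_\beta'(t)^2$. The only non-integrable terms are $t^{2\veps-2}$ and $(1-t)^{2\veps-2}$, which produce no pole at $\veps=0$. The limit is therefore the finite part of $\frac{\pi^2}2\int_0^1\de t\,\cot^2\pi t$, which equals $-\pi^2/2$. At leading order we obtain
\begin{equation}
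\log\frac{Z}{2s+1}=\frac{\pi^2}2\,\Jm\alpha^2\,,\qquad
\bh_\Oh=-\frac1{\sqrt\Jm}\,\frac{\partial\log Z}{\partial\sqrt\alpha}=-2\pi^2\alpha\sqrt{\alpha\Jm}\,.
\end{equation}
At the fixed point this gives $S_{\rm imp}=\log(2s+1)+\pi^2\Jm\veps^2/8$. Combining it with \eqref{eq:spin} gives $\log g=\log(2s+1)-\pi^2\Jm\veps^2/8$, which lies below the ultraviolet value, as the $g$-theorem requires \cite{CKR}.\footnote{For $s=1/2$, Ref.~\cite{KircanVojta} quotes an $\veps^2$ term in the impurity entropy of the same size and opposite sign, which is the value we find for $\log g$. Our sign can be checked at $\veps=0$. There $K_\beta=K_\circ$ and $\alpha$ is marginally irrelevant, so the $g$-theorem excludes a negative coefficient of $\alpha^2$.}

\end{document}
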